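\documentclass[11pt, a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\restatedname}{}
\newtheorem*{restated}{\restatedname}
\newenvironment{restate}[2]{\renewcommand{\restatedname}{#1~\ref{#2}}\begin{restated}}{\end{restated}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\core}{Core}

\title{Cyclic intersections of finitely generated subgroups of free groups: the sharp bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that if $A, B<F$ are any subgroups of a free group, of finite ranks $r,s\geq 1$, then the infinite cyclic groups of the form $A\cap B^g$ fall into at most $rs+(r-1)(s-1)$ conjugacy classes. This number is attained for all $r$ and $s$. We also show that the ranks of all the conjugacy classes of intersections sum to at most $rs+\frac52(r-1)(s-1)$, improving Linton's bound of $C(rs)^2$. The coefficient $\frac52$ cannot be lowered below $2$, and $2$ is correct when one of the subgroups has rank two. Our main tool is a splitting theorem: if $r,s\geq 2$, then one of the two subgroups has a free splitting which the intersections cross, in total, at most twice the reduced rank of the other.
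\end{abstract}

\maketitle

\section{Introduction}

Let $\gamma:\Gamma\to\Delta$ and $\lambda:\Lambda\to\Delta$ be immersions of finite core graphs and let $\Theta=\core(\Gamma\times_\Delta\Lambda)$ be the core of their fibre product. By the theorem of Friedman \cite{friedman} and Mineyev \cite{mineyev}, formerly the strengthened Hanna Neumann conjecture, we have
\begin{equation}\label{hn}
-\chi(\Theta)\leq \chi(\Gamma)\cdot\chi(\Lambda).
\end{equation}
This says nothing about the components of $\Theta$ that are circles. Their number is not bounded in terms of the topology of $\Gamma$ and $\Lambda$, as one sees by taking two covers of a circle. However, the circles in that example are all copies of each other. Call two circle components of $\Theta$ \emph{parallel} if they are isomorphic as graphs over $\Gamma$ and also isomorphic as graphs over $\Lambda$. Denote by $\kappa(\Theta)$ the number of parallel classes.

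When $\Lambda$ is a circle, the $w$-cycles theorem of Helfer and Wise \cite{helfer} and of Louder and Wilton \cite{louder} gives $\kappa(\Theta)\leq\beta_1(\Gamma)$. For general $\Lambda$, Linton showed that the components of $\Theta$ represent at most $C\cdot(\beta_1(\Gamma)\cdot\beta_1(\Lambda))^2$ free homotopy classes of maps to $\Delta$, where $C$ is a universal constant; for directed graphs he obtains $C=40538$ \cite[Theorem 5.12]{linton}. Our main result is the optimal bound for the circles.

\begin{restate}{Theorem}{cycles}
Let $\gamma:\Gamma\to\Delta$ and $\lambda:\Lambda\to\Delta$ be immersions of core graphs. Then
\[
\kappa(\Theta)-\tfrac12\chi(\Theta)\leq\beta_1(\Gamma)\cdot\beta_1(\Lambda)+\chi(\Gamma)\cdot\chi(\Lambda).
\]
\end{restate}

The proof is by induction, removing one edge at a time. A \emph{cut} of $\Lambda$ is an edge in a core graph homotopy equivalent to $\Lambda$, so it determines a free splitting of $\pi_1(\Lambda)$. Its \emph{thickness} is the total number of edges in the induced splittings of the components of $\Theta$. The following theorem supplies the inductive step.

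\begin{restate}{Theorem}{thin_cut}
Let $\gamma:\Gamma\to\Delta$ and $\lambda:\Lambda\to\Delta$ be immersions of connected core graphs, neither of which is a circle. Then $\Lambda$ has a cut of thickness at most $-2\chi(\Gamma)$, or $\Gamma$ has a cut of thickness at most $-2\chi(\Lambda)$.
\end{restate}

We find the cut using invariant orders, which also underlie Mineyev's proof of \eqref{hn} and both proofs of the $w$-cycles theorem; see too Duncan and Howie \cite{duncan}, and Shomroni \cite{shomroni} for an extension of stackings to non-cyclic subgroups. Our valleys are a local variant of Mineyev's order-essential edges \cite{mineyev,mineyev2}, and our edge maps in Section \ref{orders_section} are a form of the stackings of \cite{louder}. The new step is to choose an order that is extremal for the pair $(\Gamma,\Lambda)$ and to perturb it in two ways. Each perturbation accounts for half of the bound on the thickness.

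\subsection{Free groups}

Let $A,B<F$ be subgroups of a free group, of finite ranks $r,s\geq1$. Walter Neumann \cite{neumann} showed that the sum $\sum_{[A\cap B^g]}\rk(A\cap B^g)$, taken over conjugacy classes of intersections, is finite, and suggested that it may admit a bound in terms of $r$ and $s$. Linton confirmed this with the bound $C\cdot(rs)^2$ and gave examples in which the sum is $rs$ \cite[Theorem 6.6 and Example 5.13]{linton}. The non-cyclic terms are controlled by \eqref{hn}, so the difficulty lies in counting the cyclic ones. We determine their largest possible number.

\begin{restate}{Theorem}{cyclic_classes}
The infinite cyclic groups of the form $A\cap B^g$ fall into at most $rs+(r-1)(s-1)$ conjugacy classes. This bound is attained for all $r,s\geq1$.
\end{restate}

For $s=1$ this is the $w$-cycles theorem. We may count double cosets in place of conjugacy classes once common powers are excluded. Say that $A$ and $B$ are \emph{coprime} if, for every maximal cyclic subgroup $M<F$ and every $g\in F$, the indices $[M:M\cap A]$ and $[M:M\cap B^g]$ are coprime whenever both are finite. This holds if either subgroup is closed under taking roots.

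\begin{restate}{Theorem}{double_cosets}
If $A$ and $B$ are coprime, then $A\cap B^g\neq1$ for at most $rs+(r-1)(s-1)$ double cosets $BgA$. This bound is attained for all $r,s\geq1$.
\end{restate}

For the full sum, denote by $\sigma(r,s)$ the largest value of $\sum_{[A\cap B^g]}\rk(A\cap B^g)$ over all subgroups of ranks $r$ and $s$ of a free group.

\begin{restate}{Theorem}{rank_sum}
For all $r,s\geq1$, we have
\[
rs+2(r-1)(s-1)\leq\sigma(r,s)\leq rs+\tfrac52(r-1)(s-1).
\]
If $\min\{r,s\}\leq2$, then the first inequality is an equality.
\end{restate}

The two bounds differ by a factor of less than $7/6$. We expect the lower bound to be the true value for $r,s\geq3$ as well, but we do not prove this.

Finally, Theorem \ref{thin_cut} restricts which elements can generate a cyclic intersection.

\begin{restate}{Corollary}{binary}
If $r=s=2$ and $A\cap B=\langle w\rangle$ is infinite cyclic, then one of $A$ and $B$ has a basis $a,b$ such that $w$ is conjugate in that subgroup to $a^ib^j$ or to $a^iba^jb^{\pm1}$, for some $i,j\in\Z$.
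\end{restate}

\subsection{Organisation of the paper}

Section \ref{orders_section} introduces orders on the universal cover of $\Delta$ and the regluing operation by which we perturb them. In Section \ref{graphs_section} we recall the fibre product graph and define cuts. Section \ref{thin_section} contains the proof of Theorem \ref{thin_cut}. In Section \ref{structure_section} we count the components of $\Theta$ and construct the extremal examples. Section \ref{free_section} translates these results to free groups.

\section{Some combinatorics on ordered trees}
\label{orders_section}

\subsection{Gates and orders}

Graphs are undirected and graph maps send edges to edges. A \emph{path} is an edge path without backtracking and a \emph{line} is a bi-infinite path. The reverse of an oriented edge $x$ is $\bar x$. Throughout, $\Delta$ is a finite connected graph, $T$ is its universal cover and $F$ is the deck group. We write $[v,w]$ for the path in $T$ from $v$ to $w$.

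Subdivide each edge of $\Delta$ into three. Call one of the two new vertices a \emph{low gate} and the other a \emph{high gate}. Every graph mapping to $\Delta$ is subdivided accordingly and inherits gates. Note that gates have valence two and that the high gates cut $T$ into finite pieces. Moreover, a path in $\Delta$ between high gates, with no high gate in its interior, cannot begin with $\bar x$ and end with $x$.

\begin{definition}
A \emph{preorder} is an $F$-invariant total preorder $\preceq$ on the set of all gates of $T$. Two gates are \emph{tied} if $v\preceq w\preceq v$. An \emph{order} is a preorder in which distinct gates are never tied. A preorder \emph{refines} $\preceq$ if it retains all the strict inequalities of $\preceq$.
\end{definition}

We say that $w$ is \emph{above} $v$, and that $v$ is \emph{below} $w$, if $v\prec w$. A low gate may well be above a high gate. Orders exist because $F$ is left orderable and acts freely. Using one to break ties, we see that every preorder is refined by an order. We shall also need the following result of Antol\'in, Dicks and \v{S}uni\'c \cite{ads}, which says that maximal cyclic subgroups are left relatively convex.

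\begin{theorem}
\label{convex}
If $1\neq z\in F$ is not a proper power, then $F/\langle z\rangle$ admits an $F$-invariant total order.
\end{theorem}

\begin{definition}
Let $<$ be an order. A path in $T$ is an \emph{ascent} if it contains a low gate $v$ and, later, a high gate above $v$. It is a \emph{climb} if it starts at a low gate $v$, ends at a high gate above $v$, and all the high gates in its interior are below $v$.
\end{definition}

By invariance, these terms also make sense for paths in $\Delta$.

\subsection{Regluing}

The next lemma allows us to destroy chosen ascents without creating new ones. Its point is that the two sides of a high gate can be adjusted independently.

\begin{lemma}
\label{regluing}
Let $<$ be an order. We may assign a rational number $d(\alpha)<0$ to each climb $\alpha$ in $\Delta$, taking distinct values on climbs that end at the same gate, so that the following holds. Let $x_1,x_2$ be the two oriented edges of $\Delta$ ending at some high gate and let $y_1,y_2<0$ be rational. Then there is a preorder $\preceq$ with the following properties, where $\alpha=[v,w]$ denotes any climb for $<$.
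\begin{enumerate}
\item\label{itm:fewer} Every ascent for an order refining $\preceq$ is an ascent for $<$.
\item\label{itm:interior} Each gate in the interior of $\alpha$ is above or below $v$ for $\preceq$, just as it is for $<$.
\item\label{itm:end} We have $v\prec w$ unless, for some $i$, $\alpha$ ends with $x_i$ and $d(\alpha)\geq y_i$. In that case, $v$ and $w$ are tied if $d(\alpha)=y_i$, and $w\prec v$ if $d(\alpha)>y_i$.
\end{enumerate}
Furthermore, given $y_1$ and a climb $\alpha=[v,w]$ ending with $x_1$ such that $d(\alpha)>y_1$, we may choose $y_2$ and $\preceq$ so that also:
\begin{enumerate}
\setcounter{enumi}{3}
\item\label{itm:push} On every path that continues $\alpha$ as far as the next high gate, all the gates after $w$ are above $v$ for $\preceq$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that to each oriented edge $x$ of $\Delta$ we have assigned an order preserving bijection $h_x:\Q\to\Q$, with $h_{\bar x}=h_x^{-1}$. Write $h_\alpha$ for the composite along a path $\alpha$. These maps identify the copies of $\Q$ over all the vertices of $T$. Comparing the zeros in the copies over the gates, we obtain a preorder:
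\[
v\preceq w\quad\text{if and only if}\quad h_{[v,w]}(0)\leq0.
\]
The order $<$ arises in this way. Indeed, let $G$ be the ordered set of gates of $T$ and order $G\times\Q$ lexicographically. This is a countable dense order without endpoints on which $F$ acts. Choose order isomorphisms $c_a:G\times\Q\to\Q$, one for each vertex $a$ of $T$, so that $c_{fa}=c_a\circ f^{-1}$ for $f\in F$ and $c_v(v,0)=0$ for each gate $v$. For an edge $x$ from $a$ to $a'$, put $h_x=c_{a'}\circ c_a^{-1}$.

Define $d(\alpha)=h_\alpha(0)$. If two climbs ending at the same gate had the same value, then lifts with a common endpoint would start at distinct tied gates, which is impossible.

For $i=1,2$, choose an order preserving bijection $\phi_i:\Q\to\Q$ with $\phi_i(y_i)=0$ and $\phi_i(t)=t+1$ for $t\geq0$. Put $h'_{x_i}=\phi_i\circ h_{x_i}$, and $h'=h$ on the edges other than $x_i,\bar x_i$. Let $\preceq$ be the preorder defined by $h'$. Passing through our high gate now inserts $(\phi_2^{-1}\circ\phi_1)^{\pm1}$, which fixes all positive numbers. Hence, if $\alpha$ starts at a low gate $v$ and all the high gates in its interior are below $v$ for $<$, then
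\begin{equation}\label{transport}
h'_\alpha(0)=\begin{cases}\phi_i(h_\alpha(0))&\text{if $\alpha$ ends with $x_i$,}\\ h_\alpha(0)&\text{otherwise.}\end{cases}
\end{equation}
Applying this to climbs and their initial subpaths gives (\ref{itm:interior}) and (\ref{itm:end}). If a path $[v,w]$ from a low gate to a high gate is not an ascent for $<$, then \eqref{transport} applies and $h_{[v,w]}(0)>0$, so $w\prec v$. This gives (\ref{itm:fewer}).

For (\ref{itm:push}), choose $\phi_1$ first and note that $0<\phi_1(d(\alpha))<1$. For any rational $y<0$, we may choose $\phi_2$ with $\phi_2(y)=\phi_1(d(\alpha))$, and we set $y_2=\phi_2^{-1}(0)$. There are finitely many paths $\beta$ that continue $\alpha$ and stop at a gate no later than the next high gate. Each begins with $\bar x_2$, so none ends with $x_2$. Thus $h'_{\alpha\beta}(0)$ is $h_\beta(y)$ or $\phi_1(h_\beta(y))$. These numbers are all negative when $y$ is sufficiently negative.
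\end{proof}

\section{Graphs}
\label{graphs_section}

\subsection{The fibre product graph}

A \emph{core graph} is a finite graph, not necessarily connected, all of whose vertices have valence at least two. The \emph{core} of a graph is the union of its immersed cycles. From now on, $\gamma:\Gamma\to\Delta$ and $\lambda:\Lambda\to\Delta$ are immersions of core graphs. The vertices and edges of $\Gamma\times_\Delta\Lambda$ are the pairs with the same image in $\Delta$, and $\Theta$ denotes its core.

A \emph{$\Gamma$-sheet} is a component $R$ of $\Gamma\times_\Delta T$. It is a universal cover of a component of $\Gamma$, with deck group its stabiliser $F_R<F$. It embeds in $T$ as a subtree without leaves, and we write $\partial R\subset\partial T$ for its set of ends. Distinct sheets may have the same image. The $\Gamma$-sheets containing a given vertex of $T$ correspond bijectively to the vertices of $\Gamma$ over its image in $\Delta$.

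If $R$ is a $\Gamma$-sheet and $S$ is a $\Lambda$-sheet, then $F_R\cap F_S$ acts cocompactly on $R\cap S$. The components of $\Theta$ correspond to the $F$-orbits of pairs $(R,S)$ with $F_R\cap F_S\neq1$, and this group is the fundamental group of the component \cite{stallings}.

\subsection{Cuts}

In this subsection $\Lambda$ is connected and is not a circle. Fix a $\Lambda$-sheet $S$.

\begin{definition}
A \emph{cut} of $\Lambda$ is a core graph $\Lambda^*$, together with a homotopy equivalence $\Lambda^*\to\Lambda$ and an edge $\epsilon$ of $\Lambda^*$. It is \emph{separating} if $\epsilon$ separates $\Lambda^*$. The universal cover $S^*$ of $\Lambda^*$ has the same ends as $S$, so a lift of $\epsilon$ partitions $\partial S$ into two non-empty sets. A line in $S$ \emph{crosses} this partition if it has one end in each set. The \emph{thickness} of the cut is the number of $\Gamma$-sheets that contain such a line.
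\end{definition}

Cuts of $\Gamma$ are defined symmetrically. For a component $C$ of $\Theta$, let $C^*$ be the core of the cover of $\Lambda^*$ corresponding to $\pi_1(C)$. Let $t(C)$ be the number of edges of $C^*$ over $\epsilon$ and let $C^\circ$ be the graph obtained by deleting them. No component of $\Lambda^*-\epsilon$ is a tree. Let $\Lambda'\to\Lambda$ be the disjoint union of the cores of the covers corresponding to these components, and put $\Theta'=\core(\Gamma\times_\Delta\Lambda')$. Then
\begin{equation}\label{drop}
\chi(\Lambda')=\chi(\Lambda)+1,\qquad
\beta_1(\Lambda')=\begin{cases}\beta_1(\Lambda)&\text{if the cut is separating,}\\ \beta_1(\Lambda)-1&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}
\label{cutting}
The thickness of the cut is $\sum_Ct(C)$. The components of $\Theta'$ correspond bijectively to the non-contractible components of the graphs $C^\circ$, and corresponding components have the same fundamental group. In particular:
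\begin{align*}
-\chi(\Theta)&\leq-\chi(\Theta')+\sum_{\chi(C)<0}t(C),\\
\kappa(\Theta)&\leq\kappa(\Theta')+\#\{C\mid\chi(C)=0,\ t(C)>0\}.
\end{align*}
\end{lemma}

\begin{proof}
The components $C$ correspond to the $F_S$-orbits of $\Gamma$-sheets $R$ with $F_R\cap F_S\neq1$. The graph $C^*$ is the quotient by this group of the convex hull of $\partial R\cap\partial S$ in $S^*$. So $\sum_Ct(C)$ counts the orbits of pairs consisting of a sheet $R$ and a lift of $\epsilon$ in its hull. Since $F_S$ acts freely and transitively on the lifts of $\epsilon$, this is the thickness.

Both sets in the second statement correspond to the $F_S$-orbits of pairs $(R,K)$, where $K$ is a component of $S^*$ with the lifts of $\epsilon$ deleted and $F_R\cap\mathrm{Stab}_{F_S}(K)\neq1$. The first inequality follows. For the second, choose one circle from each parallel class in $\Theta$. Those with $t(C)=0$ lift isomorphically to components of $\Theta'$. No two of the lifts are parallel, since graphs that are isomorphic over $\Lambda'$ are isomorphic over $\Lambda$.
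\end{proof}

Each edge of $\Lambda$ is a cut. In particular, a gate of $S$ determines a cut, crossed by exactly the lines that pass through it. We need one further kind.

\begin{lemma}
\label{slide}
Let $\mu$ be a path in $S$ with distinct first and last edges $\epsilon_1$ and $\epsilon_2$. Suppose that $\mu$ contains no edge $f\epsilon_i$ with $1\neq f\in F_S$. Let $Y$ be the component of $S-\epsilon_1-\epsilon_2$ between these two edges. If $Y$ is infinite, then the partition of $\partial S$ into $\partial Y$ and its complement is induced by a cut.
\end{lemma}

\begin{proof}
Add to $\Lambda$ a new edge joining the images of the endpoints of $\mu$, and a $2$-cell making it homotopic to the image of $\mu$. The image of $\epsilon_2$ is a free face of this cell. Collapsing it gives a graph $\Lambda^*$ homotopy equivalent to $\Lambda$. The universal cover $S^*$ is obtained from $S$ by replacing each edge $f\epsilon_2$, for $f\in F_S$, by an edge joining the endpoints of $f\mu$. If $f\neq1$, then $f\mu$ contains neither $\epsilon_1$ nor $\epsilon_2$, so its endpoints are both in $Y$ or both outside it. The endpoints of $\mu$ are both outside $Y$. Hence $\epsilon_1$ is the only edge of $S^*$ with exactly one endpoint in $Y$. There are ends on both sides of it, so its image lies in $\core(\Lambda^*)$ and is the required cut.
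\end{proof}

\section{Thin cuts}
\label{thin_section}

Throughout this section, $\Gamma$ and $\Lambda$ are connected and are not circles. We denote by $N$ the number of vertices of $\Gamma\sqcup\Lambda$, gates included.

\subsection{Valleys and peaks}

\begin{definition}
Let $<$ be an order and let $U\subset T$ be a subtree. A low gate $v\in U$ is a \emph{pit} of $U$ if every path in $U$ from $v$ to a low gate below $v$ contains a high gate above $v$. A high gate $w\in U$ is a \emph{summit} of $U$ if every path in $U$ from $w$ to a high gate above $w$ contains a low gate below $w$. When $U$ is a line, we call its pits \emph{valleys} and its summits \emph{peaks}.

The pits and summits of $\Gamma$ are the images in $\Gamma$ of those of the $\Gamma$-sheets. The valleys and peaks of $\Gamma$ are the images of those of the lines in $\Gamma$-sheets. We use the same terms for $\Lambda$ and $\Theta$. The order is \emph{flat} if neither $\Gamma$ nor $\Lambda$ has a pit or a summit.
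\end{definition}

Thus a pit of $\Gamma$ is a valley of every line through it, whereas a valley of $\Gamma$ is a valley of some line. Exchanging low with high and reversing the order exchanges pits with summits and valleys with peaks, and it reverses the direction of ascents.

\begin{lemma}
\label{valleys}
If $\Gamma$ has no summit, then it has at most $-\chi(\Gamma)$ valleys. If it has no pit, then it has at most $-\chi(\Gamma)$ peaks.
\end{lemma}

\begin{proof}
Cut $\Gamma$ open at each valley, replacing the valley by two leaves. If there are more than $-\chi(\Gamma)$ valleys, then some component of the result is a tree. Lift it to a finite subtree $\Omega$ of a sheet. A path in the sheet can leave $\Omega$ only through a leaf. Let $v$ be the highest leaf and take a line in the sheet with a valley at $v$. This line passes through $\Omega$ from $v$ to a lower leaf, so $\Omega$ contains a high gate above $v$. The highest high gate of $\Omega$ is therefore above all the leaves, and so is a summit. The second statement is symmetric.
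\end{proof}

In particular, for a flat order and a given gate $v$ of $T$, at most $-\chi(\Gamma)$ of the $\Gamma$-sheets contain a line with a valley or peak at $v$.

\begin{lemma}
\label{short_climbs}
If $e$ is a pit of a $\Lambda$-sheet $S$, then every ray in $S$ from $e$ begins with a climb of length at most $N$.
\end{lemma}

\begin{proof}
Delete from $S$ the high gates above $e$ and let $U$ be the component containing $e$. It contains no low gate below $e$. If it contains a path of length $N$, then two of its vertices have the same image in $\Lambda$, so $fU$ meets $U$ for some $1\neq f\in F_S$. After inverting $f$ if necessary, $fe<e$. The high gates of $fU$ are below $fe$, and so below $e$. Hence $fU\subset U$ and $fe\in U$, a contradiction.
\end{proof}

\subsection{Minimal orders}

An order in which every low gate is below every high gate is not flat: in any piece of a sheet cut out by the high gates, the lowest low gate, if there is one, is a pit. So we may make the following definition.

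\begin{definition}
An order is \emph{minimal} if it is not flat and, subject to this, has the fewest ascents of length at most $N$ in $\Delta$.
\end{definition}

\begin{proposition}
\label{dichotomy}
Let $<$ be a minimal order and let $e$ be a pit of a $\Lambda$-sheet $S$. Then one of the following holds.
\begin{enumerate}
\item[(A)] There are two flat orders such that each line in $S$ through $e$ has a valley at $e$ for at least one of them.
\item[(B)] There are a preorder $\preceq$, an element $z\in F$ with axis $L$, and gates $g_j$, for $j\in\Z$, occurring in sequence along $L$ with $g_0=e$ and $zg_j=g_{j+2}$, such that:
\begin{enumerate}
\item[(i)] $g_j$ is low for even $j$ and high for odd $j$;
\item[(ii)] the gates tied with $e$ are exactly the $g_j$, the other low gates of $L$ are above $e$, and the other high gates of $L$ are below $e$;
\item[(iii)] $\preceq$ is refined by flat orders $<_+$ and $<_-$, with $g_j<_+g_{j+1}$ and $g_{j+1}<_-g_j$ for all $j$;
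\item[(iv)] $S$ contains $[g_{-1},g_1]$, and every ray in $S$ from $e$ reaches a high gate $w\succeq e$ before it reaches any low gate $v\prec e$.
\end{enumerate}
\end{enumerate}
\end{proposition}

\begin{proof}
Call the climbs in $S$ that start at $e$ \emph{exits}. By Lemma \ref{short_climbs}, there are finitely many and each has length at most $N$. Since $e$ is a pit, it is the lowest low gate on each exit. By the last edge of an exit we mean the last edge of its image in $\Delta$. An exit is \emph{critical} if it has the largest value of $d$ among the exits with the same last edge.

We shall use the following observation three times. Suppose that $<'$ refines a preorder provided by Lemma \ref{regluing}, and that the endpoint of some exit $\alpha$ is below $e$ for $<'$. Then $\alpha$ is not an ascent for $<'$, by part (\ref{itm:interior}) of that lemma. By part (\ref{itm:fewer}) and minimality, $<'$ is flat.

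Let $\alpha$ be a critical exit with last edge $x_1$, and let $x_2$ be the other edge ending at the same gate. Choose $y_1<d(\alpha)$ greater than the value of $d$ on every other exit with last edge $x_1$. We claim that some exit has last edge $x_2$. If not, choose $y_2$ and $\preceq$ as in Lemma \ref{regluing}(\ref{itm:push}) and refine $\preceq$ to an order. By the observation this order is flat. But every exit other than $\alpha$ still ends above $e$, the next high gate on any continuation of $\alpha$ is above $e$, and there is no lower low gate on the way. So $e$ is still a pit. This contradiction proves the claim.

Now choose $y_2<0$ greater than the value of $d$ on every exit with last edge $x_2$, and refine the resulting preorder to an order $<_\alpha$. This order is flat. By Lemma \ref{regluing}(\ref{itm:interior}) and (\ref{itm:end}), each line in $S$ through $e$ that does not contain $\alpha$ has a valley at $e$ for $<_\alpha$. If two critical exits $\alpha$ and $\alpha'$ leave $e$ in the same direction, then no line contains both, and so (A) holds with the orders $<_\alpha$ and $<_{\alpha'}$.

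Otherwise, by the claim, there are exactly two critical exits $\alpha_1=[e,g_{-1}]$ and $\alpha_2=[e,g_1]$. They leave $e$ in opposite directions and their last edges $x_1,x_2$ are the two edges ending at one high gate. So $[g_{-1},g_1]$ projects to an immersed cycle in $\Delta$. It is therefore a fundamental domain for the axis $L$ of the element $z$ with $zg_{-1}=g_1$. Put $g_{2k}=z^ke$ and $g_{2k+1}=z^kg_1$.

Apply Lemma \ref{regluing} with $y_i=d(\alpha_i)$ to obtain a preorder $\preceq_0$. In it, all the $g_j$ are tied, the other low gates of $L$ are above them and the other high gates of $L$ are below them. Each non-critical exit still ends above $e$, so (iv) holds. If $z=u^k$ with $k\geq2$, then $ue$ is a low gate of $L$ other than the $g_j$. This gives $e\prec_0ue\prec_0\dots\prec_0ze$, which is false. So $z$ is not a proper power.

As $F$ acts freely, an element taking some $g_i$ to some $g_j$ lies in $\langle z\rangle$. Hence the translates of $\{g_j\mid j\in\Z\}$ are disjoint or equal. Collapsing each to a point turns the set of gates into an $F$-set whose orbits are copies of $F$ or of $F/\langle z\rangle$. By Theorem \ref{convex}, this set has an invariant total order. Using it to break the ties of $\preceq_0$, we obtain a preorder $\preceq$ satisfying (ii) and (iv). Finally, order each translate of $\{g_j\mid j\in\Z\}$ by increasing $j$ to obtain $<_+$, and by decreasing $j$ to obtain $<_-$. Since $g_{-1}<_+e$ and $g_1<_-e$, both orders are flat by the observation.
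\end{proof}

\subsection{The periodic case}

In this subsection we assume that alternative (B) holds. Call a gate \emph{active} if it is low and below $e$, or high and above $e$, for $\preceq$. No gate of $L$ is active.

\begin{definition}
We assign a \emph{position} in $\Z\cup\{\pm\infty\}$ to each end of $T$. The two ends of $L$ have positions $\pm\infty$. The ray from $L$ to any other end leaves $L$ between $g_j$ and $g_{j+1}$ for some $j$. If the first active gate on this ray is low, the position is whichever of $j$ and $j+1$ is even. If it is high, or if there is none, the position is whichever is odd.

For a $\Gamma$-sheet or $\Lambda$-sheet $R$, denote by $P(R)$ the set of positions of its ends. A \emph{run} of $R$ is a maximal interval of integers $I\subset P(R)$ that is finite and is not all of $P(R)$. It is \emph{outer} if $P(R)-I$ lies entirely on one side of $I$.
\end{definition}

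A line whose ends have positions $a$ and $b$ passes through $g_j$ whenever $a<j<b$. For $j\in\Z$, define the following sets of $\Gamma$-sheets:
\begin{align*}
\mathcal L(j)&=\{R\mid j\in P(R)\text{ and }k\leq j-2\text{ for some }k\in P(R)\},\\
\mathcal R(j)&=\{R\mid j\in P(R)\text{ and }k\geq j+2\text{ for some }k\in P(R)\}.
\end{align*}

\begin{lemma}
\label{positions}
Suppose that the ends of a line have positions $b\in\Z$ and $a\leq b-2$. Then $g_{b-1}$ is a valley of the line for $<_-$ if $b$ is odd, and a peak of the line for $<_+$ if $b$ is even. Moreover, $|\mathcal L(j)|,|\mathcal R(j)|\leq-\chi(\Gamma)$ for all $j\in\Z$.
\end{lemma}

\begin{proof}
Let $b$ be odd. The line does not reach $g_{b+1}$, so each of its low gates that is below $g_{b-1}$ for $<_-$ is active. Going from $g_{b-1}$ towards the end with position $b$, the first active gate, if there is one, is high. Going the other way, there are two possibilities. Either we pass the high gate $g_{b-2}>_-g_{b-1}$ before leaving $L$, or we leave $L$ between $g_{b-2}$ and $g_{b-1}$. In the second case $a=b-2$ is odd, so again the first active gate, if there is one, is high. Thus $g_{b-1}$ is a valley. If $b$ is even, the same argument applies to $<_+$ with low and high exchanged.

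Each sheet in $\mathcal L(j)$ contains such a line with $b=j$, so $|\mathcal L(j)|\leq-\chi(\Gamma)$ by Lemma \ref{valleys}. Reversing the direction of $L$, which exchanges $<_+$ and $<_-$, gives the bound for $\mathcal R(j)$.
\end{proof}

\begin{lemma}
\label{run_exists}
The sheet $S$ has a run.
\end{lemma}

\begin{proof}
By (iv), $P(S)$ does not contain $0$ and has both positive and negative elements. Since $S$ is not a line, $P(S)$ contains an integer. So it suffices to show that $P(S)$ contains no infinite interval. If it did, $S$ would contain a ray of $L$. Two of the gates $z^ke$ on this ray would have the same image in $\Lambda$, so $z^m\in F_S$ for some $m\geq1$. Then $P(S)$ would be invariant under translation by $2m$ and so disjoint from $2m\Z$, a contradiction.
\end{proof}

\begin{lemma}
\label{run_cut}
Let $I=[i_0,i_1]$ be a run of a sheet $R$. The partition of $\partial R$ into the ends with position in $I$ and the remaining ends is induced by a cut.
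\end{lemma}

\begin{proof}
If $I$ is outer, we use the cut at $g_{i_0-1}$ or at $g_{i_1+1}$. Otherwise $R$ contains $\mu=[g_{i_0-1},g_{i_1+1}]$, and the ends of $R$ with position in $I$ are exactly those that leave $L$ in the interior of $\mu$. We verify the hypothesis of Lemma \ref{slide}.

Let $j\in\{i_0-1,i_1+1\}$, so that $j\notin P(R)$, and suppose that $fg_j\in\mu$ for some $f\in F_R$. We claim that $f\in\langle z\rangle$. If not, then $fg_j$ is none of the $g_k$. Suppose that $j$ is even. By (ii), $g_j\prec fg_j$ and every high gate $w$ of $L$ satisfies $w\preceq g_j$. So the path $f^{-1}[fg_j,g_j]$ in $R$ runs from $g_j$ to a low gate below $g_j$, and all of its high gates are below $g_j$. It therefore avoids $g_{j\pm1}$ and its first active gate is low. Extending it to a ray in $R$ gives an end with position $j$, a contradiction. If $j$ is odd, the same argument applies with low and high exchanged.

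Thus $f=z^k$ for some $k$, and $j+2k\notin P(R)$. So $fg_j$ is an endpoint of $\mu$. Since $f$ translates $L$, if $f\neq1$ then it takes the edge of $\mu$ at $g_j$ to an edge outside $\mu$, as required.
\end{proof}

We can now prove the splitting theorem.

\begin{theorem}
\label{thin_cut}
Let $\gamma:\Gamma\to\Delta$ and $\lambda:\Lambda\to\Delta$ be immersions of connected core graphs, neither of which is a circle. Then $\Lambda$ has a cut of thickness at most $-2\chi(\Gamma)$, or $\Gamma$ has a cut of thickness at most $-2\chi(\Lambda)$.
\end{theorem}

\begin{proof}
Choose a minimal order. By symmetry, we may assume that some $\Lambda$-sheet has a pit $e$. If alternative (A) of Proposition \ref{dichotomy} holds, then the cut at $e$ has thickness at most $-2\chi(\Gamma)$ by Lemma \ref{valleys}.

Suppose that (B) holds. Runs exist by Lemma \ref{run_exists}. Among the runs of all $\Gamma$-sheets and $\Lambda$-sheets, choose a shortest one $I=[i_0,i_1]$, and choose it to be outer if possible. Lemmas \ref{positions} and \ref{run_cut} apply equally with $\Gamma$ and $\Lambda$ exchanged, so we may assume that $I$ is a run of a $\Lambda$-sheet $S'$. Consider the cut given by Lemma \ref{run_cut}, and let $R$ be a $\Gamma$-sheet containing a line that crosses it. Then $P(R)$ contains some $i\in I$ and some $k\in P(S')-I$. By maximality of $I$, we have $k\leq i_0-2$ or $k\geq i_1+2$.

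Suppose that $k\leq i_0-2$ and $R\notin\mathcal L(i_0)$. Then $i_0\notin P(R)$, so the maximal interval $J\subset P(R)$ containing $i$ begins in $(i_0,i_1]$. It is either infinite or a run, so $|J|\geq|I|$ and $i_1,i_1+1\in J$. In particular, $R\in\mathcal L(i_1)$. If $R\notin\mathcal R(i_1)$, then $J$ is an outer run with $|J|=|I|$, and so $I$ is outer by our choice. The case $k\geq i_1+2$ is the mirror image. We conclude that $R$ belongs to:
\begin{align*}
&\mathcal L(i_0)\cup\mathcal L(i_1)&&\text{if $P(S')-I$ lies to the left of $I$,}\\
&\mathcal R(i_0)\cup\mathcal R(i_1)&&\text{if $P(S')-I$ lies to the right of $I$,}\\
&\mathcal L(i_0)\cup\mathcal R(i_1)&&\text{if $I$ is not outer.}
\end{align*}
In each case the thickness is at most $-2\chi(\Gamma)$ by Lemma \ref{positions}.
\end{proof}

\section{The structure of $\Gamma\times_\Delta\Lambda$}
\label{structure_section}

\subsection{Counting circles}

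Our inductions start from the $w$-cycles theorem \cite{helfer,louder}. An immersed cycle is \emph{primitive} if it is not a proper cover of another cycle.

\begin{theorem}
\label{w_cycles}
If $S^1\to\Delta$ is a primitive immersed cycle, then $\core(\Gamma\times_\Delta S^1)$ has at most $\beta_1(\Gamma)$ components.
\end{theorem}

Say that $\gamma$ and $\lambda$ are \emph{coprime} if, for each primitive cycle $S^1\to\Delta$, the degree over $S^1$ of each component of $\core(\Gamma\times_\Delta S^1)$ is coprime to that of each component of $\core(\Lambda\times_\Delta S^1)$.

\begin{lemma}
\label{base}
If $\Lambda$ is a circle, then $\chi(\Theta)=0$ and $\kappa(\Theta)\leq\beta_1(\Gamma)$. If also $\gamma$ and $\lambda$ are coprime, then $\beta_0(\Theta)\leq\beta_1(\Gamma)$.
\end{lemma}

\begin{proof}
Let $\Lambda$ cover the primitive cycle $S^1$ with degree $l$. A component of $\core(\Gamma\times_\Delta S^1)$ of degree $k$ gives rise to $\gcd(k,l)$ circles in $\Theta$. They cover that component with equal degrees, and they cover $\Lambda$ with equal degrees, so they are parallel. Now apply Theorem \ref{w_cycles}.
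\end{proof}

\begin{theorem}
\label{cycles}
Let $\gamma:\Gamma\to\Delta$ and $\lambda:\Lambda\to\Delta$ be immersions of core graphs. Then
\[
\kappa(\Theta)-\tfrac12\chi(\Theta)\leq\beta_1(\Gamma)\cdot\beta_1(\Lambda)+\chi(\Gamma)\cdot\chi(\Lambda).
\]
If $\gamma$ and $\lambda$ are coprime, then the same holds with $\beta_0(\Theta)$ in place of $\kappa(\Theta)$.
\end{theorem}

\begin{proof}
We use induction on $-\chi(\Gamma)-\chi(\Lambda)$. Both sides are additive over pairs of components, so we may assume that $\Gamma$ and $\Lambda$ are connected. By Lemma \ref{base} we may assume that neither is a circle. By Theorem \ref{thin_cut} and symmetry, $\Lambda$ has a cut of thickness $t\leq2p$, where $p=-\chi(\Gamma)$.

Replace $\Lambda$ by $\Lambda'$. By \eqref{drop}, the right hand side decreases by $p$ if the cut is separating, and by $2p+1$ otherwise. So it suffices to show that the left hand side decreases by at most $t/2$ in the first case and by at most $t$ in the second. For $\kappa$ this follows from Lemma \ref{cutting}, since a circle traverses a separating edge an even number of times.

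Now suppose that $\gamma$ and $\lambda$ are coprime. This property passes to $\Lambda'$ because free factors are closed under taking roots. Let $C$ be a component with $t(C)\geq1$, and suppose that $C^\circ$ has $j$ contractible and $k$ non-contractible components. By Lemma \ref{cutting}, the contribution of $C$ to $\beta_0-\frac12\chi$ decreases by
\[
\tfrac12t(C)+1-k-\tfrac12j.
\]
This is at most $t(C)$ as $j+k\geq1$. If the cut is separating, then $j+k\geq2$ and it is at most $\frac12t(C)$.
\end{proof}

\subsection{Graphs of rank two}

When $\beta_1(\Lambda)=2$, we can also obtain the optimal bound for $\kappa(\Theta)-2\chi(\Theta)$. The next lemma is Mineyev's proof of \eqref{hn} \cite{mineyev2}, applied to a flat order and keeping track of the circles.

\begin{lemma}
\label{tokens}
Let $\Gamma$ and $\Lambda$ be as in Section \ref{thin_section} and let $<$ be a flat order. Then at most $\chi(\Gamma)\cdot\chi(\Lambda)+\chi(\Theta)$ circle components of $\Theta$ contain a valley. The same holds for peaks.
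\end{lemma}

\begin{proof}
A valley of $\Theta$ is a pair consisting of a valley of $\Gamma$ and a valley of $\Lambda$. So there are at most $\chi(\Gamma)\cdot\chi(\Lambda)$ of them, by Lemma \ref{valleys}. It suffices to show that each component $C$ contains at least $-\chi(C)$ valleys.

If not, then some component of the complement of the valleys in $C$ has non-cyclic fundamental group. Lift it to $U\subset T$. Given $f\neq1$ in the deck group of $U$, let $v$ be the lowest low gate in a fundamental domain for the axis of $f$. Then $f^kv$ is the lowest low gate in the $k^{\text{th}}$ translate of this domain, and the sequence $f^kv$ is monotone. So one end of the axis has the property that every ray converging to it has a lowest low gate. Two non-commuting elements provide two distinct ends of $U$ with this property. The line joining them has a lowest low gate, which is a valley in $U$. This is a contradiction.
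\end{proof}

\begin{theorem}
\label{rank_two}
If $\Lambda$ is connected and $\beta_1(\Lambda)=2$, then
\[
\kappa(\Theta)-2\chi(\Theta)\leq2\beta_1(\Gamma)-2\chi(\Gamma).
\]
\end{theorem}

\begin{proof}
We use induction on $-\chi(\Gamma)$. As before, we may assume that $\Gamma$ is connected and is not a circle. Choose a minimal order.

If $\Lambda$ has no pit or summit, then $\Gamma$ has one. By Lemma \ref{valleys} applied to $\Lambda$, the cut of $\Gamma$ at that gate has thickness at most $1$. Replacing $\Gamma$ by $\Gamma'$ decreases the left hand side by at most $2$ and the right hand side by at least $2$, so we are done by induction.

Otherwise we may assume that a $\Lambda$-sheet $S$ has a pit $e$, and we apply Proposition \ref{dichotomy}. In case (A), take the cut at $e$. Each circle with $t(C)>0$ then contains a valley for one of two flat orders. In case (B), take the cut given by a run of $S$. A circle with $t(C)>0$ lifts to a periodic line that crosses it. This line is not $L$, so it shares no end with $L$. Its ends therefore have finite positions, which differ by at least $2$. By Lemma \ref{positions}, $C$ contains a valley for $<_-$ or a peak for $<_+$.

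In both cases, Lemma \ref{tokens} shows that at most $2(\chi(\Theta)-\chi(\Gamma))$ circles have $t(C)>0$. The graph $\Lambda'$ consists of at most two circles, so $\kappa(\Theta')\leq2\beta_1(\Gamma)$ by Lemma \ref{base}. The result now follows from Lemma \ref{cutting}.
\end{proof}

\subsection{Lower bounds}

Let $\Delta$ be the rose with edges $x$ and $b$; we no longer need to subdivide it. Let $r,s\geq1$. As in \cite[Example 5.13]{linton}, we use distinct primes $p_1,\dots,p_r,q_1,\dots,q_s$ to tell components apart. The vertices of a circle labelled $x^m$ are identified with $\Z/m$.

\begin{example}
\label{example_cycles}
Let $M$ be the product of all the primes, and put $m_i=iM$ and $n_j=(r+j)M$. Let $\Gamma$ consist of circles $X_1,\dots,X_r$ labelled $x^{p_i}$, with a path labelled $bx^{m_i}b^{-1}$ from $1\in X_i$ to $0\in X_{i+1}$ for each $i<r$. Let $\Lambda$ consist of circles $Y_1,\dots,Y_s$ labelled $x^{q_j}$, with a path labelled $b^{-1}x^{n_j}b$ from $1\in Y_j$ to $0\in Y_{j+1}$ for each $j<s$. These are connected immersed core graphs of ranks $r$ and $s$.

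The edges leaving a branch vertex are labelled $x^{\pm1},b$ in $\Gamma$ and $x^{\pm1},b^{-1}$ in $\Lambda$. So $\Gamma\times_\Delta\Lambda$ has no branch vertex and $\Theta$ is a union of circles. It contains the $rs$ circles $X_i\times_\Delta Y_j$, labelled $x^{p_iq_j}$. For $i<r$ and $j<s$, it also contains a circle labelled
\[
x^{n_j}\,b\,x^{m_i}\,b^{-1}\,x^{-n_j}\,b\,x^{-m_i}\,b^{-1}.
\]
Indeed, this word is not a proper power, and it labels a loop at $1\in X_i$ and a loop at the start of the segment $x^{n_j}$ of $\Lambda$. These $rs+(r-1)(s-1)$ words generate pairwise non-conjugate subgroups.

The two immersions are coprime. To see this, note that a common factor of two degrees would give two parallel circles in $\Theta$ labelled by a proper power. By Theorem \ref{cycles} we have found all the parallel classes. Among them, only the $X_i\times_\Delta Y_j$ are labelled by proper powers, and each of these is alone in its class.
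\end{example}

\begin{example}
\label{example_ranks}
Let $\Gamma$ consist of circles $X_1,\dots,X_r$ labelled $x^{3p_i}$, with an edge labelled $b$ from $0\in X_i$ to $1\in X_{i+1}$ for each $i<r$. Let $\Lambda$ consist of circles $Y_1,\dots,Y_s$ labelled $x^{3q_j}$, with an edge labelled $b$ from $0\in Y_j$ to $0\in Y_{j+1}$ for each $j<s$.

The graph $X_i\times_\Delta Y_j$ consists of three circles $Z^0_{i,j},Z^1_{i,j},Z^2_{i,j}$ of length $3p_iq_j$, indexed by the difference of the coordinates modulo $3$. The only other edges of the fibre product join $Z^0_{i,j}$ to $Z^1_{i+1,j+1}$. So $\Theta$ has $(r-1)(s-1)$ components of rank two, and the $rs$ circles $Z^2_{i,j}$ are also components. No two of these graphs are isomorphic, so they represent pairwise non-conjugate subgroups. Their ranks sum to $rs+2(r-1)(s-1)$.
\end{example}

\section{Free groups}
\label{free_section}

Let $F$ be a free group and let $A,B<F$ have finite ranks $r,s\geq1$. Write $B^g=g^{-1}Bg$. The two subgroups lie in a finitely generated free factor of $F$, and this factor contains every $g$ with $A\cap B^g\neq1$. So we may assume that $F=\pi_1(\Delta)$ for a finite graph $\Delta$.

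Let $\Gamma$ and $\Lambda$ be the cores of the covers corresponding to $A$ and $B$. By \cite{stallings}, the components of $\Theta$ correspond to the double cosets $BgA$ with $A\cap B^g\neq1$, and their fundamental groups are these intersections. Parallel circles represent subgroups that are conjugate in $A$. Hence the upper bounds below hold even for conjugacy in $A$, while the lower bounds hold for conjugacy in $F$.

\begin{theorem}
\label{cyclic_classes}
The infinite cyclic groups of the form $A\cap B^g$ fall into at most $rs+(r-1)(s-1)$ conjugacy classes. This bound is attained for all $r,s\geq1$.
\end{theorem}

\begin{proof}
There are at most $\kappa(\Theta)$ classes and $\chi(\Theta)\leq0$. Apply Theorem \ref{cycles} and Example \ref{example_cycles}.
\end{proof}

\begin{theorem}
\label{double_cosets}
If $A$ and $B$ are coprime, then $A\cap B^g\neq1$ for at most $rs+(r-1)(s-1)$ double cosets $BgA$. This bound is attained for all $r,s\geq1$.
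\end{theorem}

\begin{proof}
The subgroups are coprime exactly when the immersions are. Apply the second statement of Theorem \ref{cycles} and Example \ref{example_cycles}.
\end{proof}

\begin{theorem}
\label{rank_sum}
For all $r,s\geq1$, we have
\[
rs+2(r-1)(s-1)\leq\sigma(r,s)\leq rs+\tfrac52(r-1)(s-1).
\]
If $\min\{r,s\}\leq2$, then the first inequality is an equality.
\end{theorem}

\begin{proof}
The lower bound is Example \ref{example_ranks}. A component $C$ of $\Theta$ that is not a circle satisfies $\beta_1(C)\leq-2\chi(C)$. Therefore
\[
\sum_{[A\cap B^g]}\rk(A\cap B^g)\leq\kappa(\Theta)-2\chi(\Theta)=\left(\kappa(\Theta)-\tfrac12\chi(\Theta)\right)-\tfrac32\chi(\Theta).
\]
The upper bound follows from Theorem \ref{cycles} and \eqref{hn}. The middle expression is at most $r$ when $s=1$, by Lemma \ref{base}, and at most $4r-2$ when $s=2$, by Theorem \ref{rank_two}. Both values agree with the lower bound. The middle expression is symmetric in $\Gamma$ and $\Lambda$, so the case $r\leq2$ follows too.
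\end{proof}

\begin{corollary}
\label{binary}
If $r=s=2$ and $A\cap B=\langle w\rangle$ is infinite cyclic, then one of $A$ and $B$ has a basis $a,b$ such that $w$ is conjugate in that subgroup to $a^ib^j$ or to $a^iba^jb^{\pm1}$, for some $i,j\in\Z$.
\end{corollary}

\begin{proof}
By Theorem \ref{thin_cut} and Lemma \ref{cutting}, one of the two subgroups has a one-edge free splitting in which $w$ has translation length at most $2$. This splitting is either a free product $\langle a\rangle*\langle b\rangle$, or an HNN extension of $\langle a\rangle$ over the trivial group with stable letter $b$. After inverting $b$ if necessary, a cyclically reduced form of $w$ is as stated.
\end{proof}

\end{document}
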